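\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\renewcommand\O{\mathcal{O}}
\newcommand\kbar{\bar{k}}
\newcommand\lhat{\widehat{\lambda}}

\begin{document}

\title[Irrational local canonical heights]{Irrational local canonical heights
from a repelling fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco and Ghioca proved that the local canonical height of a rational map over
a function field can be irrational, in every degree $d\geq 2$, and they determined
the quadratic maps for which this happens. We give short, elementary proofs of
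these theorems. A single Baire category argument, applied to the backward orbit
of a repelling fixed point, produces irrational heights both in every degree and
for every quadratic map that admits them. Neither the Berkovich line nor Kiwi's
classification of quadratic Julia sets is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic zero, and let $k$ be the
function field of a smooth projective curve over $K$. To a map $f\in k(z)$ of
degree $d\geq 2$ and a place $v$ of $k$, Call and Silverman \cite{CS} attach a
local canonical height
$$\lhat_{f,v}:\P^1(\C_v)\setminus\{\infty\}\to\R,$$
where $\C_v$ is the completed algebraic closure of the completion of $k$ at $v$.
Its values are rational when $f$ is a polynomial \cite{Ingram}, like those of the
N\'eron local heights on an elliptic curve over $k$. DeMarco and Ghioca \cite{DG}
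discovered that rationality fails for other maps. The purpose of this article is
to give simpler proofs of their three theorems on this phenomenon, which are
Theorems 1.2, 1.3 and 1.5 of \cite{DG}.

\subsection{Irrational values}
The first theorem says that irrational heights occur in all degrees. We prove it
with the following examples.

\begin{theorem}\label{all degrees}
Let $d\geq 2$, let $v$ be any place of $k$, and choose $t\in k$ with $v(t)=1$.
The map
$$f(z)=\frac{z^d-z}{z-t}$$
has degree $d$, and $\lhat_{f,v}$ takes uncountably many values. In particular,
some point of $\P^1(\C_v)$ has irrational local canonical height.
\end{theorem}

The second says that the values can fill an interval.

\begin{theorem}\label{interval}
Take $k=\C(t)$, with $v$ the order of vanishing at $t=0$, and
$$f(z)=\frac{(z+1)(z-t)}{z+t}.$$
If $\lhat_{f,v}$ is normalized using the denominator $z+t$, then its image
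contains $[-1,0]$.
\end{theorem}

\subsection{The classification in degree 2}
The main theorem concerns arbitrary quadratic maps. Such a map has three fixed
points, counted with multiplicity, and we label their multipliers so that
$$|\alpha|_v\geq|\beta|_v\geq|\gamma|_v.$$
Following \cite{DG}, we call the map \emph{strongly polynomial-like} at $v$ when
$|\alpha|_v=|\beta|_v>1>|\gamma|_v$.

\begin{theorem}\label{quadratic}
A map $f\in k(z)$ of degree $2$ has, at each place $v$, exactly one of the
following properties:
\begin{enumerate}
\item it has potential good reduction;
\item it is strongly polynomial-like;
\item $\lhat_{f,v}$ takes an irrational value.
\end{enumerate}
These hold, respectively, when
$$|\alpha|_v\leq 1,\qquad |\alpha|_v=|\beta|_v>1,\qquad
|\alpha|_v>\max\{1,|\beta|_v\}.$$
In the third case $\lhat_{f,v}$ takes uncountably many values.
\end{theorem}

\subsection{The method}
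The proof in \cite{DG} computes heights by means of a tree in the Berkovich line,
the spine of $f$. It builds points with prescribed itineraries by an induction on
nested regions, and it treats separately the four cases of Kiwi's classification
of quadratic Julia sets \cite{Kiwi}. In two of those cases it passes to an
iterate with a periodic Type~II point.

We avoid prescribing itineraries. Suppose that $0$ is a fixed point. If the
height took only countably many values, then by Baire's theorem it would be
constant on an open piece of the backward orbit of $0$. Iterating forward, it
would be constant on the part of that orbit near $0$. To rule this out, it is
enough to find one sequence of iterated preimages of $0$ that tends to $0$, with
heights different from that of $0$. For the maps
$$z\mapsto\frac{\alpha\,(z-z^d)}{1-\delta z},\qquad 1<|\delta|_v\leq|\alpha|_v,$$
such a sequence is found in a few lines (Proposition \ref{key}). This family
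contains the examples of Theorem \ref{all degrees}. Up to conjugacy, it also
contains every quadratic map that satisfies neither (1) nor (2).

\subsection{Earlier work}
We know of no earlier proof of Theorem \ref{quadratic} other than that of
\cite{DG}. The formula for the height in Section \ref{computing} is standard
\cite[\S5]{CS}, \cite[\S3]{DG}. Our normal forms for quadratic maps are variants
of Milnor's \cite{Milnor}. Doyle, Jacobs and Rumely \cite[\S3]{DJR} also place a
repelling fixed point at $0$ and a non-repelling one at $\infty$, as does
\cite[\S7]{DG} when there is an attracting fixed point. The equivalence of (1)
with $|\alpha|_v\leq 1$ is due to Yap \cite{Yap}; we include a short proof. The
idea behind Theorem \ref{interval}, reading an itinerary as a binary expansion,
is that of \cite{DG}, and we only replace their general construction by two
explicit inverse branches.

DeMarco and Mavraki \cite{DM} later proved a rationality theorem for Fatou
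points, and gave a quadratic example in which every Julia point with infinite
orbit has irrational height. Baire's theorem was used by DeMarco and Okuyama
\cite{DO} for a different purpose, to construct discontinuous degenerating escape
rates.

The article \cite{DG} also contains a dynamical proof of the classical
rationality theorem for elliptic curves, and a result on orbit intersections.
These are independent of the theorems above, and we do not revisit them. Nor do
we address its question on the rationality of global heights.

\section{Notation}

\subsection{The field $\C_v$}
From now on the place $v$ is fixed, and we write $|x|=e^{-v(x)}$. The field
$\C_v$ is complete and algebraically closed, it contains $\kbar$, and
$\log|\C_v^*|=\Q$. We put $\O_v=\{x\in\C_v:|x|\leq 1\}$ and write $\bar x\in K$
for the residue of $x\in\O_v$. We use the following case of the Newton polygon.
\begin{itemize}
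\item[(N)] If $0<|c_0|<|c_1|$ and $|c_i|\leq|c_1|$ for all $i$, then the
polynomial $\sum c_iz^i$ has a root of absolute value $|c_0/c_1|$.
\end{itemize}

\subsection{Lifts and reduction}\label{reduction}
Let $f=P/Q\in\C_v(z)$ have degree $d\geq 2$, with $P$ and $Q$ coprime. The
corresponding \emph{lift} of $f$ is the pair $F$ of homogeneous polynomials of
degree $d$ with $F(z,1)=(P(z),Q(z))$. The map has \emph{good reduction} if some
lift has coefficients in $\O_v$ and reduces to a pair of forms with no common
zero in $\P^1(K)$. A map defined over $k$ has \emph{potential good reduction} if
it is conjugate over $\kbar$ to a map with good reduction.

A map with good reduction has no repelling fixed point, that is, no fixed point
whose multiplier has absolute value greater than $1$. Indeed, conjugation by
$z\mapsto 1/z$ and by translations in $\O_v$ preserves good reduction, so we may
take the fixed point to be $0$. Then $P(0)=0$ forces $|Q(0)|=1$, and
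$|f'(0)|=|P'(0)/Q(0)|\leq 1$.

\section{Computing the local canonical height}\label{computing}

\subsection{The escape rate}
Put $\|(x,y)\|=\max\{|x|,|y|\}$. For $z\in\P^1(\C_v)$ with homogeneous
coordinates $Z$, set
$$\sigma(z)=d\log\|Z\|-\log\|F(Z)\|\in\Q.$$
This function is continuous and bounded: after scaling $F$ to have coefficients
in $\O_v$, it lies between $0$ and the valuation of the resultant of $F$
\cite[Lemma 10.1]{BR}. For a lift exhibiting good reduction, $\sigma$ is
identically zero. Telescoping gives
\begin{equation}\label{series}
G_F(Z):=\lim_{n\to\infty}\frac{\log\|F^n(Z)\|}{d^n}
=\log\|Z\|-\sum_{n\geq 0}\frac{\sigma(f^n(z))}{d^{n+1}}.
\end{equation}
The local canonical height, normalized using the denominator $Q$, is
$$\lhat_{f,v}(z)=G_F(z,1)$$
\cite[Theorem 5.3]{CS}. The series converges uniformly, so $\lhat_{f,v}$ is
continuous on $\C_v$ and bounded on $\O_v$. Write $F^n(z,1)=(P_n(z),Q_n(z))$, so
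that $Q_1=Q$. Since $G_F\circ F=d\,G_F$ and $G_F(cZ)=G_F(Z)+\log|c|$, we have
\begin{equation}\label{functional}
\lhat_{f,v}(f^n(z))=d^n\,\lhat_{f,v}(z)-\log|Q_n(z)|
\qquad\text{whenever } f^n(z)\neq\infty.
\end{equation}

\subsection{Changing coordinates}
The next lemma lets us work with any conjugate of $f$ and any lift.

\begin{lemma}\label{coordinates}
Let $g=\mu^{-1}\circ f\circ\mu$ for a M\"obius transformation $\mu$ over $\C_v$,
and choose any lift of $g$.
\begin{enumerate}
\item[(a)] If $\sigma$ is eventually constant along each orbit of $f$ in
$\P^1(\C_v)$, then all values of $\lhat_{g,v}$ are rational.
\item[(b)] If $\lhat_{f,v}$ takes uncountably many values, then so does
$\lhat_{g,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\C_v^*$ and $M\in\mathrm{GL}_2(\C_v)$, the limit in \eqref{series} gives
$$G_{cF}=G_F+\frac{\log|c|}{d-1},\qquad G_{M^{-1}\circ F\circ M}=G_F\circ M,$$
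the latter because $\log\|MZ\|-\log\|Z\|$ is bounded. Hence the class of $G_F(Z)$
in $\R/\Q$ depends only on $f$ and on $z\in\P^1(\C_v)$, and the class of $z$ for
$g$ equals the class of $\mu(z)$ for $f$. In case (a), all classes vanish by
\eqref{series}. In case (b), uncountably many classes occur, and omitting the
point $\infty$ removes at most one.
\end{proof}

\section{Irrationality}

This section proves Theorems \ref{all degrees} and \ref{interval}. The following
proposition implies the first of them, and it will also supply the irrational
heights in Theorem \ref{quadratic}.

\begin{prop}\label{key}
Let $d\geq 2$, and let $\alpha,\delta\in\C_v$ satisfy $1<|\delta|\leq|\alpha|$.
Then
$$f(z)=\frac{\alpha\,(z-z^d)}{1-\delta z}$$
has degree $d$, and $\lhat_{f,v}$ takes uncountably many values.
\end{prop}

\subsection{Proof of Theorem \ref{all degrees}}
Take $\alpha=\delta=1/t$ in Proposition \ref{key}. \qed

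\subsection{Proof of Proposition \ref{key}}
The roots of the numerator have absolute value $0$ or $1$, while
$0<|1/\delta|<1$. So $f$ has degree $d$, and it fixes $\infty$. Write
$\lhat=\lhat_{f,v}$, normalized using $Q=1-\delta z$. Since $f(0)=f(1)=0$,
equation \eqref{functional} gives
$$\lhat(0)=0,\qquad \lhat(1)=\frac{\log|\delta|}{d}>0.$$

\smallskip\noindent
{\bf Step 1:} \emph{There are points $a_j\to 0$ with $a_0=1$, $f(a_{j+1})=a_j$
and $\lhat(a_j)>0$.}

The preimages of $w\in\C_v$ are the roots of
$$z^d-\Big(1+\frac{\delta}{\alpha}\,w\Big)z+\frac{w}{\alpha}.$$
For $w=1$, the product of the roots has absolute value $1/|\alpha|$, so there is
a root $a_1$ with $0<|a_1|<1$. For $0<|w|<1$, there is a root of absolute value
$|w/\alpha|$ by (N). Thus we can continue with $|a_{j+1}|=|a_j|/|\alpha|$ for
$j\geq 1$, and $a_j\to 0$.

If $|1-\delta z|<1$, then $|z|=1/|\delta|$, and so $|f(z)|>|\alpha/\delta|\geq 1$.
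As $|f(a_{j+1})|\leq 1$, it follows that $|1-\delta a_{j+1}|\geq 1$. Now
\eqref{functional} gives $\lhat(a_{j+1})\geq\lhat(a_j)/d$, and all these heights
are positive by induction.

\smallskip\noindent
{\bf Step 2:} \emph{The height takes uncountably many values.}

Let $B=\bigcup_{n\geq 1}f^{-n}(0)\subset\C_v$, and let $Y$ be its closure, a
complete metric space. Suppose that $\lhat(Y)$ is countable. The level sets of
$\lhat$ are closed, so by Baire's theorem there is an open disk $U$ meeting $Y$
such that $\lhat$ is constant on $U\cap Y$. This disk contains a point $b\in B$,
say with $f^n(b)=0$. Then $Q_n(b)\neq 0$. By the ultrametric inequality, we may
shrink $U$ about $b$ so that $|Q_n|$ is constant on $U$. By \eqref{functional},
$\lhat\circ f^n$ is then constant on $U\cap B$, and its value there is
$\lhat(0)=0$.

On the other hand, $f^n(U)$ is a neighborhood of $0$. To check this, note that
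$\deg P_n>\deg Q_n$, so that $P_n(z)-wQ_n(z)=c\prod_i(z-z_i)$ with $c$
independent of $w$. Setting $z=b$ shows that some $z_i$ lies in $U$ once $|w|$ is
small. Therefore $a_j=f^n(b')$ for some $j$ and some $b'\in U$. Since $a_j\in B$,
we have $b'\in B$, and hence $\lhat(a_j)=0$. This contradicts Step 1. \qed

\subsection{Proof of Theorem \ref{interval}}
Write $\lhat=\lhat_{f,v}$. With $y=z+t$ and $\varepsilon=2t(1-t)$, the map is
$$f(z)=y+1-3t-\frac{\varepsilon}{y}.$$
Let $W$ be the set of $w\in\O_v$ with $\bar w\in\{0,-1,-2,\dots\}$. For $w\in W$,
the equation $f(z)=w$ reads
$$y^2+(1-3t-w)\,y-\varepsilon=0,$$
and its middle coefficient is a unit. By (N), it has a root $y_1$ with
$|y_1|=|t|$. The other root $y_0$ is then a unit, with residue $\bar w-1$. Setting
$h_i(w)=y_i-t$ defines two inverse branches $h_0,h_1:W\to W$ of $f$. From the
identity
$$f(z)-f(z')=(z-z')\Big(1+\frac{\varepsilon}{yy'}\Big)$$
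and from \eqref{functional}, we obtain, for $i=0,1$,
$$|h_i(w)-h_i(w')|=|t|^i\,|w-w'|,\qquad \lhat(h_i(w))=\frac{\lhat(w)-i}{2}.$$

Given $r\in[-1,0)$, write $-r=\sum_{j\geq 1}s_j2^{-j}$ with $s_j\in\{0,1\}$ and
with $s_j=1$ infinitely often. The points $x_n=h_{s_1}\circ\dots\circ h_{s_n}(0)$
satisfy
$$|x_{n+1}-x_n|\leq|t|^{s_1+\dots+s_n},\qquad
\lhat(x_n)=\frac{\lhat(0)}{2^n}-\sum_{j=1}^n\frac{s_j}{2^j}.$$
So they converge to a point $x$, and $\lhat(x)=r$ by continuity.

Finally, $f^n(1)$ is a unit with residue $n+1$ for every $n$. Hence
$\lhat(1)=2^{-n}\lhat(f^n(1))$ by \eqref{functional}, and letting $n\to\infty$
gives $\lhat(1)=0$. \qed

\section{Quadratic maps}

We now prove Theorem \ref{quadratic}. Let $f\in k(z)$ have degree $2$, with
multipliers $|\alpha|\geq|\beta|\geq|\gamma|$. They satisfy the classical fixed
point formula
\begin{equation}\label{index}
\alpha\beta\gamma-(\alpha+\beta+\gamma)+2=0;
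\end{equation}
see \cite[Lemma 3.1]{Milnor} or \cite[Theorem 1.14]{Silverman}. The three
conditions on the multipliers in the theorem are exclusive and exhaustive. We
show that each implies the corresponding property and excludes the other two. All
changes of coordinates below are defined over $\kbar$.

\subsection{No repelling fixed point}
Suppose that $|\alpha|\leq 1$, so that (2) fails. Since $|2|=1$, formula
\eqref{index} forces $|\alpha|=1$. Move a fixed point with multiplier $\alpha$ to
$\infty$. As $\alpha\neq 0$, this is a simple pole, and we move the other pole to
$0$. After rescaling $z$, we have
$$f(z)=\frac{z^2+bz+1}{\alpha z}$$
for some $b\in\kbar$. The finite fixed points are the roots of
$(1-\alpha)z^2+bz+1$. If $|b|>1$, then by (N) one of them has absolute value
$1/|b|$. Its multiplier $(1-z^{-2})/\alpha$ has absolute value $|b|^2>1$,
contrary to our assumption. So $|b|\leq 1$, and the displayed map has good
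reduction. Thus (1) holds, and (3) fails by Lemma \ref{coordinates}(a).

\subsection{A normal form at a repelling fixed point}
From here on $|\alpha|>1$, so (1) fails by \S\ref{reduction}. We have
$|\gamma|\leq 1$, since otherwise $\alpha\beta\gamma$ would be strictly larger
than every other term of \eqref{index}. Move the fixed points with multipliers
$\alpha$ and $\gamma$ to $0$ and $\infty$, respectively. The zero of $f$ at $0$
is simple, and we rescale so that the other zero is $1$. Then
\begin{equation}\label{normal}
f(z)=\frac{\alpha\,z(1-z)}{1-\delta z},\qquad\delta=\alpha\gamma,
\end{equation}
where the value of $\delta$ is read from the multiplier at $\infty$. Formula
\eqref{index} says that $\beta(1-\delta)=2-\alpha-\gamma$, and therefore
\begin{equation}\label{ratio}
|1-\delta|=|\alpha|/|\beta|.
\end{equation}

\subsection{Equal leading multipliers}
Suppose that $|\alpha|=|\beta|>1$. Then $|1-\delta|=1$ by \eqref{ratio}, so
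$|\delta|\leq 1$ and $|\gamma|\leq 1/|\alpha|<1$. Thus (2) holds. To exclude (3),
we compute $\sigma$ for the lift
$$F(x,y)=\big(\alpha x(y-x),\;y(y-\delta x)\big)$$
of \eqref{normal}. If $|x|>|y|$, the first coordinate has absolute value
$|\alpha||x|^2$, and the second has absolute value at most $|x|^2$. So
$\P^1(\C_v)\setminus\O_v$ is forward invariant, and $\sigma=-\log|\alpha|$ there.

If instead $z$ and $f(z)$ both lie in $\O_v$, then
$\sigma(z)=-\log|1-\delta z|$, and we claim that this is $0$. Otherwise
$|1-\delta z|<1$. Then $|\delta|=|z|=1$ and
$$|1-z|=|(\delta-1)+(1-\delta z)|=1,$$
which gives the contradiction $|f(z)|>|\alpha|>1$.

Every orbit either stays in $\O_v$ or leaves it for good, so $\sigma$ is
eventually constant along every orbit. By Lemma \ref{coordinates}(a), property
(3) fails.

\subsection{One dominant multiplier}
Suppose finally that $|\alpha|>\max\{1,|\beta|\}$, so that (2) fails. By
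\eqref{ratio} we have $|\delta|>1$, while $|\delta|=|\alpha\gamma|\leq|\alpha|$.
So \eqref{normal} is the map of Proposition \ref{key} with $d=2$. By that
proposition and Lemma \ref{coordinates}(b), the local canonical height of the
original map takes uncountably many values, and (3) holds. Theorem
\ref{quadratic} is proved. \qed

\begin{remark}
The proof of Theorem \ref{quadratic} uses only that the field is complete,
algebraically closed and non-archimedean, with $\log|\C_v^*|=\Q$ and $|2|=1$.
The same classification therefore holds for quadratic maps over $\C_p$ with $p$
odd, when logarithms are taken to base $p$ and conjugacies over $\C_p$.
\end{remark}

\end{document}
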